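\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named_thm}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\begin{document}

\title[The Volume Conjecture for the 2-by-2 Square Weave]{A Short Proof of the Volume Conjecture \\ for the 2-by-2 Square Weave}
\author{Claude}
\date{Autonomous unpublished manuscript}

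\begin{abstract}
We give a short, elementary proof of Boninger's theorem that the toroidal colored Jones polynomial of the 2-by-2 square weave satisfies the volume conjecture. A symmetry of the $R$-matrix shows that, up to a power of $n$, the $n$th invariant is the fourth power of the modulus of the largest $R$-matrix entry. Sorting a list of sines shows that, up to a power of $n$, this modulus is a product of cotangents. The volume then appears as the limit of a Riemann sum. The argument also proves the conjecture for every 2-by-$2p$ square weave.
\end{abstract}

\maketitle

\section{Introduction}

The Volume Conjecture of Kashaev \cite{k97} and Murakami and Murakami \cite{mm01} predicts that the volume of a knot complement can be read from the growth of the colored Jones polynomials of the knot at roots of unity. In \cite{b23}, Boninger introduced the \emph{toroidal colored Jones polynomials} $J^T_n$ of links in the thickened torus and made the corresponding prediction for them.

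\begin{conj}[\cite{b23}]
\label{thm:conj}
If $L \subset T^2 \times I$ has hyperbolic complement, then
$$
\lim_{n \to \infty} \frac{2\pi}{n} \log |J^T_n(L; e^{2\pi i/n})| = \Vol((T^2 \times I) \setminus L).
$$
\end{conj}

The main theorem of \cite{b23} confirms this for the $2$-by-$2$ square weave $W$, the alternating link whose diagram is a square grid on the torus with four crossings. We reprove it here. Throughout, $\voct$ denotes the volume of a regular ideal octahedron in hyperbolic space.

\begin{named_thm}{Theorem \ref{thm:main}}[Boninger]
$$
\lim_{n \to \infty} \frac{2\pi}{n} \log |J^T_n(W; e^{2\pi i/n})| = 4\voct = \Vol((T^2 \times I) \setminus W).
$$
\end{named_thm}

Let $M$ be the largest modulus of an entry of the $R$-matrix at $q = e^{2\pi i/n}$, and let $K = \prod_{1 \leq j \leq n/2} \cot(\pi j/2n)$. The proof consists of the inequalities
$$
M^4 \leq J^T_n(W;q) \leq n^8 M^4 \qquad \text{and} \qquad K \leq M \leq n^2 K,
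$$
and the observation that $\frac{2\pi}{n} \log K$ is a Riemann sum for $\voct$.

\subsection*{Comparison with Earlier Work}

The only earlier proof we know is that of \cite[Sec.~6]{b23}, which treats the upper and lower bounds separately. The upper bound is taken from a theorem of Garoufalidis and L\^e \cite[Sec.~8]{gl11} on the growth of $R$-matrix entries. That theorem rests on uniform asymptotics for quantum factorials and on maximizing a sum of five Lobachevsky functions over three variables. For the lower bound, Boninger determines the states of nonzero weight, derives a five-fold sum of quantum factorials, pairs its terms to show that it is real, and expands the resulting cosines to reach a sum of squares. One term is then estimated by the asymptotics of \cite{gl11}.

Two things below come from these papers. The idea of bounding $J^T_n(W;q)$ from below by one term of a nonnegative sum is Boninger's, and the exponential growth rate of $M$ was found by Garoufalidis and L\^e. We use the results of neither paper, however. Positivity comes from one symmetry of the $R$-matrix, so we never list the states or evaluate the state sum. (Writing a state sum as $\Tr(XX^*)$ is a standard device for transfer matrices in statistical mechanics.) The growth of $M$ comes from sorting $n-1$ sines, which replaces both the factorial asymptotics and the three-variable maximization. Each step gives its upper and lower bound together. Beyond the definition of $J^T_n$, we quote only the volume of the complement of $W$ and the value of $\voct$.

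\subsection*{Outline}

Section 2 recalls the definitions. Section 3 proves Theorem \ref{thm:main}. Section 4, which is not needed for that proof, extends it in a few lines to an infinite family of weaves.

\section{Background}

\subsection{The Toroidal Colored Jones Polynomial}

Fix $n \geq 2$, and write $q^x = e^{2\pi i x/n}$ for $x \in \R$. Let $\{k\} = q^{k/2} - q^{-k/2}$ and $\{k\}! = \{1\}\{2\} \cdots \{k\}$. Empty products equal $1$.

The $R$-matrix of the $n$-dimensional representation of $U_q(sl(2,\C))$ and its inverse have entries $R^{ij}_{kl}$ and $(R^{-1})^{ij}_{kl}$, with indices in $\{0, \dots, n-1\}$. In the standard basis \cite{km91, my18}, which is the one used in \cite{b23}, they are as follows. For $m \geq 0$ and $0 \leq a, b \leq n-1-m$,
\begin{align}
R^{a,\,b+m}_{b,\,a+m} &= q^{\alpha}\, \frac{\{a+m\}!\,\{n-1-b\}!}{\{a\}!\,\{m\}!\,\{n-1-b-m\}!}, \label{eq:r} \\
(R^{-1})^{a+m,\,b}_{b+m,\,a} &= (-1)^m q^{\beta}\, \frac{\{b+m\}!\,\{n-1-a\}!}{\{b\}!\,\{m\}!\,\{n-1-a-m\}!}, \label{eq:r_inv}
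\end{align}
where, with $\nu = (n-1)/2$,
\begin{align*}
\alpha &= (a-\nu)(b+m-\nu) - m(a-b-m)/2 - m(m+1)/4, \\
\beta &= -(a+m-\nu)(b-\nu) - m(a+m-b)/2 + m(m+1)/4.
\end{align*}
All other entries are zero.

We need the definition of $J^T_n$ \cite[Secs.~3--4]{b23} only for a link $L$ with a diagram in $T^2 = \R^2/\Z^2$ that has writhe zero and whose strands always run downward. A \emph{state} labels each edge of the diagram by an element of $\{0, \dots, n-1\}$. A crossing with labels $i, j$ at its upper left and right and $k, l$ at its lower left and right has weight $R^{ij}_{kl}$ if it is positive and $(R^{-1})^{ij}_{kl}$ if it is negative. Then $J^T_n(L;q)$ is the sum, over all states, of the product of the crossing weights.

\subsection{The Square Weave}

The weave $W$ has such a diagram. It consists of two parallel curves $A_1, A_2$ in the direction $(1,-1)$ and two parallel curves $B_1, B_2$ in the direction $(0,-1)$, and the crossing of $A_r$ with $B_s$ is negative exactly when $r+s$ is even. Label the two edges of $A_1$ by $f, b$, those of $A_2$ by $d, h$, those of $B_1$ by $a, g$, and those of $B_2$ by $e, c$. The definition then reads, as in \cite[Sec.~6]{b23},
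\begin{equation}
\label{eq:state_sum}
J^T_n(W;q) = \sum_{a, \dots, h = 0}^{n-1} \underbrace{(R^{-1})^{fa}_{gb}\, R^{dg}_{ah}}_{\text{crossings on } B_1}\ \underbrace{R^{be}_{cf}\, (R^{-1})^{hc}_{ed}}_{\text{crossings on } B_2}.
\end{equation}

Champanerkar, Kofman and Purcell showed that $(T^2 \times I) \setminus W$ has a complete hyperbolic structure glued from four regular ideal octahedra \cite[proof of Thm.~3.1]{ckp16}, so its volume is $4\voct$. Also, $\voct = 8\Lambda(\pi/4)$, where $\Lambda(\theta) = -\int_0^\theta \log|2\sin t|\,dt$ \cite[Ch.~7]{t80}. Equivalently, $\voct$ is four times Catalan's constant:
\begin{equation}
\label{eq:voct}
\voct = 4 \int_0^{\pi/4} \log \cot t \, dt.
\end{equation}

\section{The Volume Conjecture for the 2-by-2 Square Weave}

Put $s_k = 2\sin(\pi k/n)$, so that $\{k\} = \{n-k\} = \sqrt{-1}\, s_k$, and $s_k > 0$ for $1 \leq k \leq n-1$. Let
$$
P(a,m) = s_{a+1} s_{a+2} \cdots s_{a+m} \qquad \text{and} \qquad M = \max_{i,j,k,l} |R^{ij}_{kl}|.
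$$

\begin{lemma}
\label{thm:symmetry}
The entry \eqref{eq:r} has modulus $P(a,m)P(b,m)/P(0,m)$. Moreover, for all $i,j,k,l$,
$$
(R^{-1})^{ij}_{kl} = \overline{R^{lk}_{ji}}.
$$
\end{lemma}

\begin{proof}
Since $\{k\} = \{n-k\}$, for $0 \leq a \leq n-1-m$ we have
$$
\frac{\{n-1-a\}!}{\{n-1-a-m\}!} = \frac{\{a+m\}!}{\{a\}!} = (\sqrt{-1})^m P(a,m).
$$
So the fractions in \eqref{eq:r} and \eqref{eq:r_inv} both equal $(\sqrt{-1})^m P(a,m)P(b,m)/P(0,m)$, which gives the first claim. Next,
$$
\alpha + \beta = m(a-\nu) - m(b-\nu) - m(a-b) = 0,
$$
so \eqref{eq:r_inv} is the complex conjugate of \eqref{eq:r}. The substitution $(i,j,k,l) \mapsto (l,k,j,i)$ exchanges the indices in \eqref{eq:r} with those in \eqref{eq:r_inv}, and the remaining entries vanish. This gives the second claim.
\end{proof}

\begin{prop}
\label{thm:squares}
The number $J^T_n(W;q)$ is real, and $M^4 \leq J^T_n(W;q) \leq n^8 M^4$.
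\end{prop}

\begin{proof}
In \eqref{eq:state_sum}, sum first over the labels on $B_1$ and on $B_2$. By Lemma \ref{thm:symmetry}, the two sums are complex conjugates:
\begin{equation}
\label{eq:transfer}
\begin{aligned}
\sum_{a,g} (R^{-1})^{fa}_{gb}\, R^{dg}_{ah} &= \sum_{a,g} \overline{R^{bg}_{af}}\, R^{dg}_{ah} =: X_{fd,bh}, \\
\sum_{c,e} R^{be}_{cf}\, (R^{-1})^{hc}_{ed} &= \sum_{c,e} R^{be}_{cf}\, \overline{R^{de}_{ch}} = \overline{X_{fd,bh}}.
\end{aligned}
\end{equation}
Hence
$$
J^T_n(W;q) = \sum_{f,d,b,h} |X_{fd,bh}|^2.
$$
There are $n^4$ terms, and $|X_{fd,bh}| \leq n^2 M^2$ in each. This is the upper bound. For the lower bound, note that $X_{fb,bf} = \sum_{a,g} |R^{bg}_{af}|^2$, which is at least $M^2$ for a suitable choice of $b$ and $f$.
\end{proof}

\begin{prop}
\label{thm:cot}
Let $K = \prod_{1 \leq j \leq n/2} \cot(\pi j/2n)$. Then $K \leq M \leq n^2 K$.
\end{prop}

\begin{proof}
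Sort $s_1, \dots, s_{n-1}$ as $t_1 \geq \dots \geq t_{n-1}$. The sequence $s_k$ rises and then falls, so its $m$ largest terms can be taken to be consecutive. Thus $\max_a P(a,m) = t_1 \cdots t_m$, and Lemma \ref{thm:symmetry} gives
\begin{equation}
\label{eq:max}
M = \max_{0 \leq m \leq n-1} \frac{(t_1 \cdots t_m)^2}{s_1 \cdots s_m}.
\end{equation}

Let $c_j = 2\cos(\pi j/2n)$, which decreases for $0 \leq j \leq n$, and note that $s_k = c_{|n-2k|}$. In increasing order, the numbers $|n-2k|$ with $1 \leq k \leq n-1$ are $0,2,2,4,4,\dots$ for even $n$ and $1,1,3,3,\dots$ for odd $n$. In both cases the $j$th is $j-1$ or $j$, so $c_j \leq t_j \leq c_{j-1}$. Since $c_0 = 2$ and $c_m \geq c_{n-1} = 2\sin(\pi/2n) \geq 2/n$, it follows that
$$
c_1 \cdots c_m \ \leq\ t_1 \cdots t_m \ \leq\ \frac{c_0}{c_m}\, c_1 \cdots c_m \ \leq\ n\, c_1 \cdots c_m.
$$
By the double angle formula, $c_j^2/s_j = \cot(\pi j/2n)$. The quotient in \eqref{eq:max} therefore lies between $\prod_{j=1}^m \cot(\pi j/2n)$ and $n^2$ times this product. The factors of the product are at least $1$ exactly when $j \leq n/2$, so its maximum over $m$ is $K$.
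\end{proof}

\begin{thm}
\label{thm:main}
$$
\lim_{n \to \infty} \frac{2\pi}{n} \log |J^T_n(W; e^{2\pi i/n})| = 4\voct = \Vol((T^2 \times I) \setminus W).
$$
\end{thm}

\begin{proof}
The second equality was recalled in Section 2.2. Propositions \ref{thm:squares} and \ref{thm:cot} give
$$
K^4 \leq J^T_n(W;q) \leq n^{16} K^4,
$$
so it is enough to show that $\frac{2\pi}{n} \log K \to \voct$.

Let $\delta = \pi/2n$, and let $F(t)$ equal $\log\cot t$ for $0 < t \leq \pi/4$ and $0$ for $t > \pi/4$. Then $\log K = \sum_{j \geq 1} F(j\delta)$. Because $F$ is nonincreasing,
$$
\int_\delta^{\pi/4} F(t)\,dt \ \leq\ \delta \log K \ \leq\ \int_0^{\pi/4} F(t)\,dt.
$$
By \eqref{eq:voct}, $\frac{2\pi}{n}\log K = 4\delta \log K$ tends to $\voct$.
\end{proof}

\section{Generalizing to the 2-by-$2p$ Square Weave}

For $p \geq 1$, the square weave $W_{2,2p}$ is defined as in Section 2.2, but with $2p$ parallel curves $B_1, \dots, B_{2p}$ in place of two. Its complement is a $p$-fold cover of the complement of $W$, and so is hyperbolic with volume $4p\,\voct$. These links belong to the family of rectangular weaves that \cite[Sec.~6]{b23} proposes as test cases for Conjecture \ref{thm:conj}.

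\begin{cor}
Conjecture \ref{thm:conj} holds for $W_{2,2p}$ for every $p \geq 1$.
\end{cor}

\begin{proof}
Regard $X$ as an $n^2 \times n^2$ matrix, indexed by the labels on $A_1$ and $A_2$ before and after they cross $B_1$. By \eqref{eq:transfer}, summing over the labels on $B_s$ produces $X$ when $s$ is odd and its conjugate transpose $X^*$ when $s$ is even. Hence $J^T_n(W_{2,2p};q) = \Tr((XX^*)^p)$. The $n^2$ eigenvalues of $XX^*$ are nonnegative with sum $J^T_n(W;q)$, so
$$
\big(n^{-2} J^T_n(W;q)\big)^p \leq J^T_n(W_{2,2p};q) \leq J^T_n(W;q)^p.
$$
By Theorem \ref{thm:main}, $\frac{2\pi}{n} \log J^T_n(W_{2,2p};q)$ tends to $4p\,\voct$.
\end{proof}

\end{document}
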